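\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hRW}{\widehat{RW}}
\newcommand{\tU}{\widetilde U}

\begin{document}
\title{Relative enumerative invariants of real surfaces\\ with a smooth contact curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov, and Shustin introduced a signed count of real rational curves everywhere tangent to the $(-2)$-curve $E$ of a nodal del Pezzo surface. It is independent of the point constraints if $K^2\ge2$, but not if $K^2=1$. We give explicit correction terms which restore the invariance for $K^2=1$ in all divisor classes. For two or more point constraints, we also allow $E$ to be a smooth curve of any genus with any number of components; no correction is needed when $-(2K+E)$ is ample. For a series of nodal del Pezzo surfaces of degrees $1$, $2$, and $3$, we express the invariants through ordinary Welschinger invariants of a del Pezzo surface of degree $2K^2-1$.
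\end{abstract}

\medskip
{\bf MSC-2020 classification:} Primary 14N10, Secondary 14J26, 14P05

\medskip
\hfill{\it Qui s'y frotte s'y pique.}

\hfill -- Proverbe

\tableofcontents

\section*{Introduction}

Welschinger's signed count of real rational curves through a real configuration of points does not change when the points move \cite{W1}; on a del Pezzo surface it is a count of algebraic curves \cite{IKS3}. If tangency to a fixed curve is required, this property is usually lost, and curves of other kinds must be brought in, as in \cite{W2}. I.~Itenberg, V.~Kharlamov, and E.~Shustin \cite{IKS} found an exception. They considered {\it uninodal DP-pairs} $(X,E)$, in which $X$ is a rational surface with $K_X^2>0$, and $-K_X$ is positive on all irreducible curves but one $(-2)$-curve $E$. They counted real rational curves of a class $D$ that touch $E$ wherever they meet it, and proved the invariance for $K_X^2\ge2$ \cite[Theorem 1.4]{IKS}. For $K_X^2=1$ there is a $(-1)$-curve $E_0\in|-K_X-E|$. Here they proved the invariance in three cases: $DE=0$; $DE=2$ and $E_0$ is transversal to $E$; both $E$ and $E_0$ miss the chosen component of $\R X$ \cite[Theorem 1.5]{IKS}. They also showed that it fails in general.

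We improve these theorems in three ways. First, we remove all the restrictions in degree $1$, by adding the curves of the classes $D-kE_0$ with explicit weights (Corollary \ref{c-one}). Second, for at least two point constraints, we replace the $(-2)$-curve by an arbitrary smooth curve, subject to a positivity condition on $-(2K_X+E)$ (Theorem \ref{t-main}). This covers, for instance, all smooth plane curves of degree at most $5$. Third, for the plane blown up at three pairs of conjugate points of a conic and at up to two other points, we reduce the relative invariants to absolute ones (Theorem \ref{t-cover}). This gives superexponential lower bounds, and it accounts for values that are presented in \cite[Section 6.1]{IKS} as having no direct link to Welschinger invariants.

Our weights are modelled on the real Abramovich--Bertram formula of \cite{BP,IKS2}, which concerns a $(-2)$-curve carrying no tangency condition. For $(-2)$-curves met at imaginary points only, relative invariants were constructed by E.~Brugall\'e \cite{Br}. Even tangency at {\it fixed} points of a toric boundary is a different problem, studied in \cite{Mi,IS}.

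The proofs rest on the following ideas. As in \cite{Ca}, we view everywhere tangent curves as maps to an orbifold, whose charts are double coverings branched along $E$. In such a chart $E_0$ becomes a $(-2)$-curve. No deformation of $(X,E)$ removes it. However, the charts along a degenerate rational curve can be glued into an ordinary open surface, and on that surface the $(-2)$-curves can be deformed away. What remains is a local form of Welschinger's theorem, which we prove by reading the count as a degree, in the spirit of \cite{So}. This method needs little information on the degenerations, and a single dimension count provides it.

Section \ref{s-main} contains the statements. Section \ref{s-fam} describes the degenerations, and Section \ref{s-loc} the local models. The theorems are proved in Sections \ref{s-proof} and \ref{s-def}. Section \ref{s-rem} gives examples and lists the cases left open.

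\section{Main results}\label{s-main}

\subsection{Counting rules}

A {\it pair} $(X,E)$ is a smooth complex projective surface with a smooth curve, possibly disconnected or empty. For $D\in H_2(X;\Z)$ put
$$h(D)=-DK_X-\tfrac12DE,\qquad p_a(D)=\tfrac12(D^2+DK_X)+1 .$$

\begin{definition}\label{d-semi}
A pair is {\it semipositive} if $h(C)>0$ for all irreducible rational curves $C\subset X$, except for finitely many pairwise disjoint {\it null curves} $A$, each of which is
\begin{enumerate}
\item[(a)] a $(-1)$-curve with $AE=2$, transversal to $E$, or
\item[(b)] a $(-1)$-curve with $AE=2$, tangent to $E$, or
\item[(c)] a $(-2)$-curve disjoint from $E$.
\end{enumerate}
We also require that no rational curve with $h=1/2$ passes through a common point of $E$ and a null curve.
\end{definition}

\begin{example}\label{e-semi}
(1) If $-(2K_X+E)$ is ample, the pair is semipositive and has no null curves.

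(2) Let $-K_X$ be nef and big, let the $(-2)$-curves of $X$ be pairwise disjoint, and let $E$ be one of them. This includes all uninodal DP-pairs. The class $M=-K_X-E$ is effective by Riemann--Roch and is non-negative on $(-2)$-curves. By the Hodge index theorem, a $(-1)$-curve $B$ has $MB<0$ only if $K_X^2=1$ and $B\in|M|$. Hence $M$ is nef if $K_X^2\ge2$, and is the class of a $(-1)$-curve $E_0$ if $K_X^2=1$. Since $2h(C)=-CK_X+CM$, the null curves are $E_0$ and the $(-2)$-curves other than $E$. They are disjoint, and a curve with $h=1/2$ has $CM=0$. So the pair is semipositive.
\end{example}

Let $(X,E)$ be semipositive and real, with real structure $c$, and put $\overline D=-c_*D$. A {\it half} is a connected component $F^+$ of $\R X\setminus\R E$ that is adjacent to each point of $\R E$ from at most one side. Fix a half. Denote by $G$ its closure and by $F$ the component of $\R X$ containing it, and fix a $c$-invariant class $\varphi\in H_2(X\setminus F;\Z/2)$.

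A {\it root chart} at a point of $E=\{y=0\}$ is the covering $(x,\theta)\mapsto(x,\theta^2)$; away from $E$ it is an ordinary chart. In root charts $G$ lifts to a smooth surface without boundary. An {\it even curve} is a non-constant map $u:\PP^1\to X$, with image not in $E$, such that $u^*E$ is divisible by $2$. It lifts locally to the root charts. We call $u$ {\it regular} if these lifts are immersions and $u$ meets the null curves transversally and outside $E$.

Let $u$ be real and regular, with $u(\R P^1)\subset G$, and let $u_{1/2}$ be its restriction to the open upper half-plane $\mathbb H$. Put
$$\mu(u)=(-1)^{u_{1/2}\circ G+u_{1/2}\circ\varphi},$$
where intersection numbers are taken modulo $2$ and $u_{1/2}\circ G$ is computed in root charts. For a nodal curve smooth along $E$, this number counts the solitary nodes in $F^+$.

To a null curve $A$ of type (a), (b), (c) assign, respectively, the polynomial
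$$P_A(t)=1+t^2,\qquad 1+t+t^2,\qquad 1+t .$$
In type (a) put $\eps_A=\eps'_A=1$. In types (b) and (c) the curve $A$ is itself even. Put $\eps'_A=(-1)^{A\circ G+A\circ\varphi}$ and, if $A$ is real and meets $F^+$, put $\eps_A=(-1)^{A_{1/2}\circ\varphi}$. The {\it weight} of $u$ is the following element of the group ring of $H_2(X;\Z)$:
\begin{equation}\label{weight}
\omega(u)=\mu(u)\,q^{[u]}\prod_A\Big(\prod_{p\in u^{-1}(A)\cap\R P^1}P_A(\eps_Aq^A)\prod_{p\in u^{-1}(A)\cap\mathbb H}P_A(\eps'_Aq^{A+\overline A})\Big).
\end{equation}

Let $D=\overline D$ be a class such that $r=h(D)-1$ is a positive integer. Let $\bw$ be a generic configuration of $r-2m$ points of $F^+$ and $m$ pairs of conjugate imaginary points. Consider the real even curves of the classes $D-\sum k_AA$, $k_A\ge0$, with $r$ marked points mapped to $\bw$ and with $u(\R P^1)\subset G$. Up to isomorphism they are finitely many, and they are regular (Lemma \ref{l-zero}). Define
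$$\hRW_m(X,E,F^+,\varphi,D,\bw)=\text{the coefficient of $q^D$ in }\sum_u\omega(u).$$
The uncorrected count $RW_m$ is the sum of $\mu(u)$ over those $u$ that have class $D$. If there are no null curves, then $\hRW_m=RW_m$.

\subsection{Invariance statements}

\begin{theorem}\label{t-main}
Let $(X,E)$ be a real semipositive pair, with $F^+,\varphi,D$ as above. Suppose that $r\ge2$, or that $r=1$ and $(X,E)$ is a uninodal DP-pair.

(1) The number $\hRW_m(X,E,F^+,\varphi,D,\bw)$ is the same for all generic $\bw$, provided that $2m<r$, or $\partial G=\emptyset$, or $D$ is not of the form $D_1+\overline D_1$ with $D_1E$ odd.

(2) If $2m=r$ and $F\setminus\R E$ consists of two halves $F^\pm$, then
$$\hRW_m(X,E,F^+,\varphi,D,\bw)+(-1)^{p_a(D)}\,\hRW_m(X,E,F^-,\varphi+[\R X\setminus F],D,\bw)$$
is the same for all generic $\bw$.
\end{theorem}

For a uninodal DP-pair and $r\ge2$, the number studied in \cite{IKS} is $RW_m$, except in the situation of (2). There it is the displayed combination without hats, because a nodal real rational curve has $p_a(D)$ real nodes modulo $2$. For $r=1$ we also count certain double coverings, which are discarded in \cite{IKS}.

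\begin{corollary}\label{c-one}
Theorem \ref{t-main} holds for every real uninodal DP-pair of degree $1$ and every $D$ with $r>0$. If $E_0$ is transversal to $E$, the corrected count is
\begin{equation}\label{binom}
\hRW_m=\sum_{k\ge0}\ \sum_{[u]=D-2kE_0}\mu(u)\sum_{i+2j=k}\binom{a(u)}{i}\binom{b(u)}{j},
\end{equation}
where $u^{-1}(E_0)$ consists of $a(u)$ real points and $b(u)$ conjugate pairs.
\end{corollary}

This explains the cases of \cite[Theorem 1.5]{IKS}. In the first two, the correction involves only classes negative on $E$, and so vanishes. In the third, the correction factor of $u$ depends only on $[u]$, and the numbers $RW_m$ are recovered from the numbers $\hRW_m$ by a triangular system.

\begin{theorem}\label{t-def}
For $r\ge2$, the invariants of Theorem \ref{t-main} are constant in smooth real families of semipositive pairs.
\end{theorem}

\subsection{Relation to Welschinger invariants}\label{s-rel}

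Let $C_2\subset\PP^2$ be a smooth real conic with real points. Let $X$ be the plane blown up at three pairs of conjugate imaginary points of $C_2$ and at a $c$-invariant set $\Pi$ of $n\le2$ points outside $C_2$. Let $E$ be the strict transform of $C_2$, and assume that $(X,E)$ is a uninodal DP-pair. Its degree is $3-n$. Let $F^+$ be either of its two halves.

Let $\pi:Q\to\PP^2$ be the double covering branched along $C_2$, with the real structure whose real part lies over the image of $G$. Blow up $Q$ at three real points of the ramification curve and at $\pi^{-1}(\Pi)$, and then move the centers equivariantly into general position. We get a real del Pezzo surface $Y$ of degree $5-2n$ with connected real part. Define $\pi_*:H_2(Y)\to H_2(X)$ as follows. The two rulings go to the class of a line. The first three exceptional classes go to the three sums of conjugate exceptional classes over $C_2$. The exceptional class over $p\in\pi^{-1}(\Pi)$ goes to the one over $\pi(p)$.

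\begin{theorem}\label{t-cover}
If $r\ge2$ and $2m<r$, then
$$\hRW_m(X,E,F^+,0,D)=2^{r-m-1}\sum_{\pi_*d=D}W_m(Y,d),$$
where $d$ runs over real classes and $W_m$ is the Welschinger invariant with $m$ pairs of imaginary points.
\end{theorem}

\begin{corollary}\label{c-pos}
Let $n\le1$. For $r\ge2$, the number $RW_0(X,E,F^+,0,D)$ is non-negative, and it is positive exactly when $D=\pi_*d$ for a real nef and big class $d$. For every real nef and big $D$,
$$\log RW_0(X,E,F^+,0,2jD)\ge 2h(D)\,j\log j+O(j),\qquad j\to\infty .$$
\end{corollary}

\section{Families of even curves}\label{s-fam}

From now on $(X,E)$ is semipositive, and stable maps have genus $0$. A subcurve of the source also stands for the class of its image cycle.

\subsection{Auxiliary statements}

Let $\xi:\widehat C\to X$ be a stable map, $v$ a component not mapped into $E$, and $p\in v$. Denote by $k_p$ the order of contact of $\xi|_v$ with $E$ at $p$, and by $T_p$ the possibly empty tree attached to $v$ at $p$. We call $p$ {\it odd} if $k_p$ is odd.

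\begin{lemma}\label{l-par}
If $\xi$ is a limit of even curves, on $(X,E)$ or on the fibers of a deformation of it, then
\begin{equation}\label{P}
k_p+T_pE\ \text{ is even and non-negative for all such $v$ and $p$.}
\end{equation}
For limits on $X$, the analogous sum with a null curve in place of $E$ is non-negative.
\end{lemma}

\begin{proof}
The sum is the intersection number with a holomorphic disc, cut from a nearby curve by a small loop around $p$.
\end{proof}

\begin{lemma}\label{l-real}
(1) If a real stable map sends the real part of its source into $G$, then each invariant subcurve $T$ has even $TE$, and thus integral $h(T)$. In particular, a rational component of $E$ that meets $G$ has integral $h$.

(2) A real rational curve $B\not\subset E$ with exactly one branch of odd contact with $E$ has no real branch meeting $F^+$.
\end{lemma}

\begin{proof}
The real part of $\cO(E)$ is trivial on $F^+$, hence on $G$. The degree of a real line bundle is congruent to $w_1$ of its real part. This gives (1). In (2), the real circle of $B$ could cross $\partial G$ at one point only. If it met $F^+$, it would therefore lie in $G$, contrary to (1).
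\end{proof}

\subsection{Codimension zero}\label{s-zero}

Fix $r\ge1$, a bound on the degree, and a finite set $S$ of points on the null curves (see Section \ref{s-smooth}). The unmarked stable maps with $h=r+1$ satisfying (\ref{P}) form a constructible set. Divide it into finitely many smooth irreducible strata, permuted by $c$. We require that along each stratum the topological type of the map relative to $E$, the null curves, and $S$ be constant, and so be the ranks of the linear maps below. Fix a member $\xi$ of a stratum, and let $\delta$ be the dimension of the family of image cycles of this stratum. Assume that $\delta>0$.

A non-contracted component $v$ is {\it mobile} if its image moves along the stratum. Let $o_v$ be the number of its odd points. As in \cite{CH}, a tangent vector to the stratum defines a normal field $\eta_v=\dot\xi\wedge d\xi$ on $v$. In coordinates with $E=\{y=0\}$ and $y\circ\xi=t^k$ we have
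\begin{equation}\label{eta}
\eta_v=k\,\dot x\,t^{k-1}dt .
\end{equation}
So $\eta_v$ is a section of
$$N_v=K_v\otimes\xi^*\cO(-K_X)\Big(-\sum_p\lfloor k_p/2\rfloor\,p\Big),\qquad e_v:=h^0(N_v)=h(v)-1+o_v/2\ge1 .$$
The map $\eta=(\eta_v)$ from the tangent space to $\bigoplus_vH^0(N_v)$ has rank $\delta$. Let $\kappa$ be the codimension of its image. A {\it base point} is a common zero of all the sections $\eta_v$. Counted with multiplicities, there are at most $\kappa$ base points.

\begin{lemma}\label{l-base}
(1) The following are base points: a point with $k_p\ge3$; a preimage of $E$ or $S$ whose image does not move; a point of tangency with a null curve; a zero of the differential of a local lift, with its multiplicity.

(2) If two points of mobile components are not base points and have the same image on $E$, then the values of $\eta$ at them are proportional non-zero linear forms.
\end{lemma}

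\begin{proof}
Use (\ref{eta}), and the same formula with a null curve in place of $E$. For $k_p\le2$ it shows that $\eta_v(p)$ is proportional to the velocity of $\xi(p)$ along $E$. Near a point that is not odd, $\eta_v$ is the normal field of the local lift.
\end{proof}

A {\it cluster} is a connected component of the union of non-mobile components, or a node joining two mobile ones. Let a cluster $Q$ be attached to the mobile components at $n_Q$ points, of which $o_Q$ are odd. Put
$$d_Q=n_Q-1-o_Q/2+h(Q).$$
By (\ref{P}), all odd points are points of attachment, and $QE\equiv o_Q$ modulo $2$. So $d_Q$ is an integer. Since $d_Q\ge n_Q/2-1+h(Q)$, it is non-negative. The source is a tree, so there are $1+\sum(n_Q-1)$ mobile components. Hence $\sum e_v=r-\sum d_Q$, that is,
\begin{equation}\label{count}
r-\delta=\kappa+\sum_Qd_Q .
\end{equation}
A cluster with $o_Q=d_Q=0$ is attached at one point and is mapped onto a null curve. We call it a {\it tail}.

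\begin{lemma}\label{l-odd}
Suppose that no odd point is a base point, and let $o_Q>0$. Then either $Q$ is mapped to a point and imposes a linear relation on $\eta$, or $Q$ covers a component of $E$ and $d_Q\ge1$.
\end{lemma}

\begin{proof}
Let $Q$ be attached at an odd point $p$. Then $k_p=1$ and $\xi(p)$ moves. If $Q$ is mapped to a point, then $o_Q$ is even and Lemma \ref{l-base}(2) applies. Otherwise the image of $Q$ is a fixed curve, so it contains the component $E_i$ of $E$ through $\xi(p)$. If $d_Q=0$, then $n_Q=1$ and $h(Q)=h(E_i)=1/2$. Thus $E_i^2=-3$, and $E_i$ meets no null curve by Definition \ref{d-semi}. Then $k_p+T_pE=-2$, contrary to (\ref{P}).
\end{proof}

\begin{lemma}\label{l-zero}
One has $\delta\le r$. If $\delta=r$, then $\xi$ consists of a regular curve avoiding $S$, and of tails. If moreover $r\ge2$, this curve is birational onto its image, which is smooth along $E$ and simply tangent to it. A regular curve with $r$ marked points deforms uniquely with their images.
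\end{lemma}

\begin{proof}
If $\delta=r$, then $\eta$ is onto and all $d_Q$ vanish. By Lemma \ref{l-odd} all clusters are tails. The rest follows from Lemma \ref{l-base}, since $N_v$ has degree $r-1$ and separates points when $r\ge2$.
\end{proof}

\subsection{Codimension one}

\begin{lemma}\label{l-one}
Let $r\ge2$ and $\delta=r-1$, and let $\xi$ be a limit of real even curves with $u(\R P^1)\subset G$. Apart from tails, $\xi$ consists of one of the following:
\begin{enumerate}
\item[(A)] one mobile component;
\item[(B)] two mobile components with distinct images, joined by a cluster with $h(Q)=o_Q=0$;
\item[(C)] one mobile component and a cluster with $o_Q=0$, in which exactly one component has $h>0$; the latter is real, has $h=1$, and is birational onto its image;
\item[(D)] two conjugate mobile components, birational onto distinct curves and without base points, joined at a node on $\partial G$, which is the only odd point of each;
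\item[(E)] two conjugate mobile components, joined by a cluster mapped into the union of $E$ and the null curves of type (b); here $r$ is odd.
\end{enumerate}
In cases (A)--(C) the local lifts of the mobile components are injective.
\end{lemma}

\begin{proof}
The real part of the source is non-empty and is mapped into $G$. The right-hand side of (\ref{count}) equals $1$.

{\it Suppose that there are odd points.} By (\ref{P}) and Lemma \ref{l-real}(1) they come in conjugate pairs. As $\kappa\le1$, none is a base point. Relations imposed by two different clusters involve different pairs of components, and so are independent. By Lemma \ref{l-odd}, exactly one cluster $Q$ has $o_Q>0$, and the others are tails. In particular, $Q$ is invariant and $o_Q$ is even.

If $Q$ is mapped to a point, then $d_Q=0$ and $n_Q=o_Q=2$. By stability, $Q$ is a node joining two conjugate components. The image of $\eta$ is a hyperplane projecting onto both summands, so there are no base points. Hence a component covers its image with branching over the odd branches only. Having one odd point, this covering has odd degree. So the image has only one odd branch, and the degree is $1$. The image is not real by Lemma \ref{l-real}(2). This is (D).

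Otherwise $d_Q=1$, and $h(Q)$ is a positive integer. So $n_Q=o_Q=2$, $h(Q)=1$, and $r-1=2e_v$. By Lemma \ref{l-real}(1), the components covering $E$ account for all of $h(Q)$. Suppose that $Q$ also covers a null curve $A$. Then $A$ meets a covered component of $E$, which cannot have $h=1/2$. So just one component $v'$ of $Q$ covers $E$, with degree $1$. A tree mapped onto $A$ is attached to $v'$ only, since the images of the odd points move. If $A$ has type (a), this tree has degree $1$ by the last assertion of Lemma \ref{l-par}, and then (\ref{P}) fails at the second point of $A\cap E$. So we get (E).

{\it Suppose that there are no odd points.} Then $d_Q=n_Q-1+h(Q)$. If all clusters are tails, we get (A). Otherwise $\kappa=0$ and one invariant cluster has $(n_Q,h(Q))=(2,0)$ or $(1,1)$. The first option gives (B).

In the second option, suppose that $Q$ has two components with $h=1/2$. By Lemma \ref{l-real}(1) they are conjugate. Each is attached, at a point mapped to $E$, to an invariant connected subcurve with $h=0$, which meets the mobile component. By Definition \ref{d-semi} this subcurve cannot cover a null curve, so it is contracted to a point of $\partial G$. The two components do not lie in $E$, by Lemma \ref{l-real}(1). So this point does not move, contrary to $\kappa=0$. Thus $Q$ has one component with $h>0$. It is real, has real points, and has $h=1$. If it is not birational onto its image $B$, then it is a double covering and $h(B)=1/2$. As before, $B\not\subset E$. The odd branches of $B$ are odd in number and are branch points by (\ref{P}), so there is just one, contrary to Lemma \ref{l-real}(2). This is (C).

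In (B) and (C) the lifts are immersions, since $\kappa=0$. In (A), let the mobile component cover with degree $d$ a curve with $o$ odd branches. The ramification indices over these branches are even. Halve them, and let $\rho$ be the total ramification that remains. The Riemann--Hurwitz formula gives $\rho=2d-2-od/2$, and $\rho\le\kappa=1$ by Lemma \ref{l-base}. If $\rho=1$, then $(o,d)=(1,2)$ or $(3,6)$. The first option contradicts Lemma \ref{l-real}(2). In the second, the covering would factor through the $(\Z/2)^2$-covering branched at three points, whereas $4\nmid6$. So $\rho=0$, and the lifts are locally injective.
\end{proof}

\section{Local models}\label{s-loc}

\subsection{Unwrapping}\label{s-unwrap}

Contract the null curves, and let $\cX$ be the stack of square roots of the image of $E$ \cite{Ca}. This image has a node for each null curve of type (a), and a cusp for each one of type (b). So the chart of $\cX$ at a contracted curve $A$ is
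$$xy=z^{n+1},\qquad n=1\ \text{in types (a), (c)},\quad n=2\ \text{in type (b)}.$$
In types (a) and (b), its minimal resolution is the double covering of a neighborhood of $A$ branched along $E$. In type (c) it is the neighborhood itself.

Even curves define maps to $\cX$. By \cite{AV}, the twisted stable maps to $\cX$ of bounded degree form a proper stack, finite over the space of stable maps to the contracted surface. A node of a limit of even curves is twisted exactly when the two trees it separates have odd intersection with $E$. Thus in cases (A)--(C) the limit in $\cX$ is an ordinary morphism $\xi:\widehat C\to\cX$, with at most two components and with injective local lifts.

For such a morphism, take small neighborhoods of the local lifts and glue them by the transition maps of $\xi$. We obtain a normal surface $U$ with a local isomorphism $U\to\cX$, through which $\xi$ factors injectively. Maps close to $\xi$ lift to $U$ as well. The minimal resolution $\tU$ is locally a root chart of $X$, so that $-K_{\tU}C=h(C)$ for every compact curve $C\subset\tU$.

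If $\xi$ is a limit of real curves with $u(\R P^1)\subset G$, then $U$ is real. After shrinking, $\R\tU$ is connected, so it is a component of the preimage of $G$, which is a smooth surface. The other components, together with $\varphi$, define an invariant class $\phi\in H^2(\tU,\R\tU;\Z/2)$. For real regular curves in $\tU$ we have
\begin{equation}\label{sign}
\mu(u)=(-1)^{s(u)+\phi(u_{1/2})},\qquad\text{where}\quad s(u)=u_{1/2}\circ\R\tU .
\end{equation}

\subsection{Smoothing of null curves}\label{s-smooth}

Consider a deformation $U_\lambda$ of $U$, given near each singular point by
\begin{equation}\label{An}
xy=\prod_{j=0}^n(z-\lambda_j),\qquad\lambda_j=\lambda_j(\lambda),\quad\lambda_j(0)=0 .
\end{equation}
The closure of the graph of the functions $g_k=x/\prod_{j<k}(z-\lambda_j)$, $1\le k\le n$, is a simultaneous resolution $\tU_\lambda$, and $g_k$ is a coordinate on the exceptional curve $A_k\subset\tU$. We include in $S$ the images of the points $g_k=0,\infty$ of $A_k$, for all the finitely many coordinate systems used. If the family $\tU_\lambda$ is real, we trivialize it smoothly and equivariantly. Then curves in $\tU_\lambda$ have classes in $H_2(X;\Z)$ and signs (\ref{sign}).

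Every real $U$ has a {\it full smoothing}, that is, a real family $\tU_\lambda$ in which the $\lambda_j$ are distinct for $\lambda\ne0$. Indeed, at a real singular point the real structure can be written as $(\bar x,\bar y,\bar z)$ or, failing that, as $(\pm\bar y,\pm\bar x,\bar z)$. Take $\lambda_j=(2j-n)\lambda$ in the first case and $\lambda_j=\sqrt{-1}\,(2j-n)\lambda$ in the second. The real structure then lifts to the resolution. Use conjugate families at conjugate singular points, and the constant family elsewhere. The overlaps are smooth Stein neighborhoods of circles of $\widehat C$. There the families are equivariantly trivial, so they can be glued.

Let $u:\PP^1\to U$ be a regular curve avoiding $S$, with $r$ marked points mapped to smooth points. If $u(p)$ is singular, then $z\circ u$ is a local coordinate at $p$. Exchanging $x$ with $y$ and reversing the order of the $\lambda_j$ if necessary, we may assume that $x\circ u$ has a simple zero. Call an index $i$ {\it new} if the function $\lambda_i$ differs from $\lambda_0,\dots,\lambda_{i-1}$.

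\begin{lemma}\label{l-smooth}
For small $\lambda\ne0$, the maps to $U_\lambda$ close to $u$, with prescribed images of the marked points, correspond bijectively to the choices of a new index $i(p)$ at each such $p$. They lift to immersions into $\tU_\lambda$, which converge to the curve $u$ with the chains $A_1\cup\dots\cup A_{i(p)}$ attached.

If $u$ and $\tU_\lambda$ are real, such a map is real exactly when its limit is. Its sign is then $\mu(u)$ times the factors $\eps_A^{i(p)}$ for real $p$ and $(\eps_A')^{i(p)}$ for $p\in\mathbb H$. In particular, for a full smoothing, the sum of $\mu(u')q^{[u']}$ over the real maps $u'$ equals $\omega(u)$.
\end{lemma}

\begin{proof}
For a nearby map, $z$ is still a coordinate near $p$, and $x$ has one zero by Rouch\'e's theorem. By (\ref{An}), for some $i$,
\begin{equation}\label{disc}
x=e(z)(z-\lambda_i),\qquad y=e(z)^{-1}\prod_{j\ne i}(z-\lambda_j),
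\end{equation}
with $e$ close to the non-vanishing function $(x/z)\circ u$. Unwrap along $u$, and near each $p$ replace $U_\lambda$ by the smooth chart with coordinates $(z,e)$, glued in by (\ref{disc}). We get a smooth family of surfaces, whose central fiber contains $u$ as a smooth rational curve with normal bundle of degree $r-1$. It has exactly one deformation through $r$ prescribed points. For a new index $i$, the function $g_k$ has $k$ poles near $p$ if $k\le i$, and $k-1$ poles otherwise. On $u$ it has $k-1$ poles. This determines the limit. Distinct choices have distinct limits, which gives the assertion on reality.

Near a real $p$ the map is an embedding, so it contributes nothing to $s$, and the preimage of $G$ there is $\R\tU$. So each attached $A_k$ changes the exponent in (\ref{sign}) by the value of $\varphi$ on a half of $A_k$. At $p\in\mathbb H$ it changes the exponent by $A_k\circ G+A_k\circ\varphi$. In types (b) and (c) this gives $\eps_A$ and $\eps'_A$. In type (a), $A_1$ covers $A$ twice and a half of $A_1$ covers two halves of $A$, so $\varphi$ contributes nothing. The preimage of $G$ near $A_1$ is empty, or is the real part of a real structure preserving $A_1$. In the latter case $A_1\circ G\equiv A_1^2\equiv0$.
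\end{proof}

\begin{proposition}\label{p-def}
Let $(X_\tau,E_\tau)$ be a smooth real family of semipositive pairs, let $r\ge1$, and let $\bw_\tau$ be a family of real configurations with $\bw_0$ generic. Then $\hRW_m$ is constant for small real $\tau$.
\end{proposition}

\begin{proof}
The double coverings near the null curves of $X_0$ extend to the family. Any deformation of the resolution of $xy=z^{n+1}$ is obtained from a family (\ref{An}) \cite{Bri,Ar}. By Lemmas \ref{l-par} and \ref{l-zero}, a limit of counted curves is a regular curve $u$ with tails. By the maximum principle, applied to $x,y,z$, these curves are among those of Lemma \ref{l-smooth}. Null curves of $X_\tau$ of bounded degree lie near those of $X_0$.

Since $(-1)$-curves persist, there are three possibilities at a null curve. If all $\lambda_j$ coincide, nothing changes. If a curve of type (c) disappears, the two indices account for $P_A$. If a curve of type (b) acquires type (a), then $\lambda_0=\lambda_2\ne\lambda_1$. The index $0$ gives a branch crossing the null curve, and the index $1$ gives a branch missing it. The identity $(1+t^2)+t=1+t+t^2$ shows that the total weight is again $\omega(u)$.
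\end{proof}

\subsection{Local invariance}

\begin{lemma}\label{l-degree}
Let $U$ be a smooth complex surface with a real structure. Let $\zeta:\widehat C\to U$ be a real, generically injective stable map with $r=-K_U\widehat C-1$ marked points, mapped to $\bw_0$. Assume that $\widehat C$ has one or two components, that each is real with real points, and that each component $v$ carries at least $-K_Uv-1$ marked points. Then, for a dense set of real $\bw$ near $\bw_0$, all deformations $u$ of $\zeta$ through $\bw$ are irreducible and immersed. The sum of $(-1)^{s(u)}$ over the real ones is the same for all such $\bw$.
\end{lemma}

\begin{proof}
On a component of a nearby map, a normal field is a section of a line bundle whose degree is less than the number of marked points. So $\zeta$ is isolated among the maps through $\bw_0$. By the same bound on normal fields, a family passing through $r$ general points consists generically of irreducible immersed maps.

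{\it A smooth space of maps.} On each component choose an imaginary point near which $\zeta$ is an embedding, and whose image has no other preimage. Take coordinates in which the curve is $\{y=0\}$. Replace $U$ by a thin neighborhood of the curve, cut it along $\{|x|=\epsilon\}$, and reglue by
$$(x,y)\mapsto(x,y)+\sum_{j=1}^k\nu_jx^{-j},\qquad\nu_j\in\C^2 .$$
Do the same at the conjugate points. We get a real family $U_\nu$, $\nu\in(\C^N,0)$. Let $\mathcal I$ be the ideal of the first-order neighborhoods of the node and of the zeros of $d\zeta$. By Serre vanishing, for large $k$ the principal parts above span $H^1(\widehat C,\mathcal I\,\zeta^*TU)$. Hence the germ $\cK$ at $\zeta$ of the space of marked stable maps to the surfaces $U_\nu$ is smooth, of dimension $2r+N$. The reducible maps, if any, form a smooth hypersurface. Its generic member is immersed and has transversal branches at the node, since the relevant $1$-jets vary freely.

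The evaluation at the marked points and the parameter $\nu$ define a finite real map $\Phi:\cK\to U^r\times\C^N$. Its real part has a local degree. It suffices to prove that $(-1)^{s(u)}\operatorname{sign}\det d\Phi$ takes one value on the real irreducible immersed maps.

{\it Crossing non-immersed maps.} Let $u_\sigma$ be a real holomorphic family of irreducible maps in $\cK$, immersed for $\sigma\ne0$. Let $Z$ be the zero scheme of $u_\sigma'(t)$ in the $(\sigma,t)$-surface, and $P$ the divisor of marked points. The cokernel of $T\PP^1\to u_\sigma^*TU_\nu$ is $\mathcal I_Z\mathcal N$, where the line bundle $\mathcal N$ has degree $r-1$ on the fibers. The cokernel of $d\Phi$ along the family is the first direct image of $\mathcal I_Z\mathcal N(-P)$. As $\mathcal N(-P)$ has no cohomology on the fibers, this is the direct image of $\cO_Z$. So $\det d\Phi$ vanishes at $\sigma=0$ only, to an order equal to the length of $Z$.

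Modulo $2$, this length is the sum of the local degrees of the real map $(\sigma,a)\mapsto u_\sigma'(a)\in\R^2$ at its zeros. Near such a zero $(0,a_0)$, the number $s(u_\sigma)$ counts the zeros with $b>0$ of
$$f(\sigma,a,b)=b^{-1}\operatorname{Im}u_\sigma(a+\sqrt{-1}\,b),\qquad f(\sigma,a,0)=u_\sigma'(a).$$
Take a box $|a-a_0|\le\epsilon$, $0\le b\le\epsilon$, $|\sigma|\le\sigma_0\ll\epsilon$. On its boundary $f$ vanishes only on the faces $\sigma=\pm\sigma_0$ and $b=0$, and the total index is even. So $s(u_\sigma)$ changes parity exactly when $\det d\Phi$ changes sign.

{\it Crossing reducible maps.} At a generic reducible map, the cokernel of $d\Phi$ is $H^1(\mathcal N(-P))$, where $\mathcal N$ is the normal bundle of the nodal curve. It has degree $-K_Uv-1$ on $v$. So $\mathcal N(-P)$ has degrees $0$ and $-1$, and $\det d\Phi\ne0$. Nearby maps are embeddings near the node, so $s$ is constant as well. The non-generic reducible maps have real codimension at least $2$ and can be avoided.
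\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

\subsection{Preparation}

Until Section \ref{s-r1} we assume that $r\ge2$. The real part of a null curve of type (b) meeting $F^+$ is a one-sided circle touching $\partial G$ once. Removing such circles leaves $F^+$ connected, so we keep the real points off them.

The regular curves of the classes $D-\sum k_AA$ form a variety $V$ of dimension $r$. Take the stratification of Section \ref{s-zero} compatible with $\overline V\setminus V$; the strata in this set have $\delta\le r-1$. The following configurations form a set of real codimension at least $2$, and we discard them:
\begin{itemize}
\item those with an imaginary point on $E$, or with two points on null curves;
\item those lying on a member of a stratum with $\delta\le r-2$;
\item those lying on a member of a stratum with $\delta=r-1$, if one of the points is singular on the union of its image and the null curves, or if, in case (B) or (C), a mobile component $v$ carries fewer than $e_v$ points.
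\end{itemize}
Let $\bw_0$ be a remaining configuration, and consider the limits of the counted curves as $\bw\to\bw_0$. We treat regular limits as part of case (A). Case (E) does not occur, since there is no place for a real marked point. For the same reason, (D) occurs only if $2m=r$. In (B), conjugate components make $r$ odd, and then a real point of $\bw_0$ lies on a null curve.

We shall see that the limits are isolated, so by compactness they are finitely many. It suffices to prove the invariance for the curves close to each of them.

\subsection{Moving points outside the null curves}\label{s-out}

Let $\bw_0$ miss the null curves, and let $\xi$ be a marked limit in $\cX$ of type (A), (B), or (C). It has no automorphisms. So the real marked curves near $\xi$ correspond bijectively to their real lifts to the unwrapped surface $U$. The components of $\xi$ are real, and each component $v$ carries at least $h(v)-1$ marked points. By the normal field argument of Lemma \ref{l-degree}, applied in $\tU$, the map $\xi$ is isolated among the maps through $\bw_0$.

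Take a full smoothing $U_\lambda$, and let $\cR$ be the germ at $\xi$ of the analytic space of marked stable maps to its fibers. The map $(\lambda,\bw)$ is finite on $\cR$. For small real $\lambda\ne0$ and generic real $\bw$ in a fixed small ball around $\bw_0$, put
$$N_\lambda(\bw)=\sum_\zeta\mu(\zeta)q^{[\zeta]},$$
summing over the real $\zeta\in\cR$ above $(\lambda,\bw)$. Lemma \ref{l-degree} applies at each real point of $\cR$ with $\lambda\neq0$. Near such a point $[\zeta]$ is constant. So is $\phi(\zeta_{1/2})$, because $\phi$ takes equal values on the two halves of a real component. Hence $N_\lambda$ does not depend on $\bw$.

For generic $\bw$, the members of $\cR$ above $(0,\bw)$ are regular and avoid $S$. By Lemma \ref{l-smooth} and finiteness, the sum of the weights of the real ones equals $N_\lambda(\bw)$ for all sufficiently small $\lambda\neq0$. Given two generic configurations, choose $\lambda$ small enough for both. The two sums of weights coincide.

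\subsection{Moving a real point across a null curve}\label{s-across}

Now fix generic $w_1,\dots,w_{r-1}$ and let the last real point cross a null curve of type (a) or (c) at a generic point. A limit is described by a map $\xi$ to $\cX$ with $r-1$ marked points, and by the limit position $\widetilde w$ of the last point, on an exceptional curve $A_1\subset\tU$. Take a full smoothing. Near $\widetilde w$ we have real coordinates $g=x/(z+\lambda)$ and $y$, with $A_1=\{y=\lambda=0\}$. We must compare the weighted counts for two generic real points $w^\pm$ near $\widetilde w$, with $\pm y>0$.

Let $\cR$ be the germ at $\xi$ of the space of stable maps to the fibers $U_\lambda$ through the $r-1$ points. In a family with fixed $\lambda$, a normal field vanishes at these points and can have no other zero. So each $\cR_\lambda$ has dimension at most $1$, and its members that are reducible or not regular are isolated. Choose a real holomorphic function $\sigma$ on $\cR$, vanishing at $\xi$, such that $(\lambda,\sigma)$ is finite. Choose $\sigma_0>0$ so small that the members of $\cR_0$ with $0<|\sigma|\le\sigma_0$ are regular, avoid $S$ and $\widetilde w$, and have $\sigma$ as a local parameter.

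For $w$ in a small disc around $\widetilde w$ in $\R\tU_\lambda$, let $N_\lambda(w)$ be the sum of $\mu(\zeta)q^{[\zeta]}$ over the real $\zeta\in\cR_\lambda$ with $|\sigma|<\sigma_0$ and over their real points mapped to $w$. By Lemma \ref{l-smooth}, $N_\lambda(w^\pm)$ are the two weighted counts, for all small $\lambda\ne0$ of either sign. Remove from the disc the finitely many images of nodes of reducible members. By Lemma \ref{l-degree}, $N_\lambda$ can then jump only across the real curves with $\sigma=\pm\sigma_0$.

These curves are given by Lemma \ref{l-smooth}. They meet the disc along the real branches (\ref{disc}) with $i=1$. For such a branch $g=e(z)(z-\lambda)/(z+\lambda)$ and $y=(z+\lambda)/e(z)$, so its arc in the disc is
\begin{equation}\label{tooth}
y=\frac{2\lambda}{e_0(\sigma)-g}+O(\lambda^2).
\end{equation}
Here $e_0(\sigma)$ is the coordinate of the point where the corresponding member of $\cR_0$ meets $A_1$. We have $e_0'\ne0$, since the normal field does not vanish there. The arc separates $w^-$ from $w^+$. The jump across it is $\pm\mu(\zeta)q^{[\zeta]}$, with the sign determined by the side to which the arc moves as $|\sigma|$ decreases. By (\ref{tooth}), this side changes with the sign of $\lambda$, while $\mu(\zeta)$ and $[\zeta]$ do not. Thus $N_\lambda(w^+)-N_\lambda(w^-)$ is odd in $\lambda$. Being independent of $\lambda$, it vanishes.

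\subsection{Passing from one half to the other}\label{s-sides}

Case (D) requires $2m=r$ and $\partial G\ne\emptyset$. By (\ref{disc}) with $\lambda=0$, the curves close to such a limit $C_1\cup\overline C_1$ meet the null curves in the same way as $C_1\cup\overline C_1$ does. So their weights contain only monomials $q^{D_1+\overline D_1}$, where $D_1$ is the class of $C_1$ with some chains attached, and $D_1E$ is odd. This completes the proof of (1).

To prove (2), unwrap along $C_1\cup\overline C_1$ and resolve, but use at the node an ordinary chart of $X$, with $E=\{y=0\}$ and $F^\pm=\{\pm y>0\}$. Reglue as in Lemma \ref{l-degree}. The resulting smooth space $\cK'$ of marked stable maps has dimension $2r+N+1$. Near the node, $y$ has degree $2$ on the source. So we can write the source as $ab=\rho$, with $y=y_0+a+b$ and with $a,b$ conjugate. The functions $\rho,y_0$ are part of a coordinate system on $\cK'$. Tangency to $E$ defines the smooth hypersurface
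$$\cK=\{y_0^2=4\rho\},$$
whose reducible members form $\{y_0=0\}$. For real $y_0\ne0$, the real circle $|a|=|y_0|/2$ lies on the side given by the sign of $y_0$.

Each component carries $e_v=r/2$ marked points, so $\Phi$ is finite on $\cK$. The step of Lemma \ref{l-degree} on non-immersed maps applies to the lifts to root charts. Hence $\mu\cdot\operatorname{sign}\det d\Phi$ is constant on each side of $\{y_0=0\}$. At a generic reducible map, $\mathcal N(-P)$ is trivial. So the kernel of $d\Phi$ on $T\cK'$ is a line that smooths the node, and on it $d\rho\ne0$. As $d\rho=0$ on $T\cK$, the Jacobian on $\cK$ does not vanish there.

It remains to compare the coefficients of $q^D$, $D=D_1+\overline D_1$, on the two sides of this map. The half of a nearby curve is close to $C_1$ and does not meet $\R X$ near the node. The node contributes $1$ to $D_1\circ\R X$. So the exponents of the two signs in (2) add up to
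$$p_a(D)+D_1\circ\R X-1\equiv\big(2p_a(D_1)+D_1\overline D_1-1\big)+D_1\overline D_1-1\equiv0\pmod2 .$$
Hence the local contribution to (2) is a fixed multiple of the degree of $\Phi$.

\subsection{One point constraint}\label{s-r1}

Let $r=1$ and let $(X,E)$ be a uninodal DP-pair. We may assume that $K_X^2=1$. Indeed, blowing up generic real points does not change the count, since $D-2kE_0$, $k>0$, is negative on a new exceptional curve. By Proposition \ref{p-def} we may also assume that the pair is generic. Then, by \cite[Proposition 2.10, Lemma 2.12]{IKS}, $E_0$ is transversal to $E$, no two $(-1)$-curves meet on $E$, and every birational even curve with $h=1$ is immersed. The curves with $h=1/2$ are the $(-1)$-curves meeting $E$ once. We call them lines. They miss $E_0$ and, by Lemma \ref{l-real}(2), have no real branch meeting $F^+$.

The set $\overline V\setminus V$ is finite. We keep the point $w_0$ away from the singular points of the union of $E_0$ and these curves. Consider a limit through $w_0$.

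{\it Suppose that it contains no line.} Then the limit in $\cX$ is untwisted. It has one component, or two components with $h=1$. If its local lifts are injective, Sections \ref{s-out} and \ref{s-across} apply. Otherwise it factors, with degree $2$, through a curve $B$ with $h=1$ which is even or equal to $E$. Unwrap along $B$. In $\tU$, the curve $B$ is a $(-1)$-curve meeting $BE_0$ disjoint $(-2)$-curves $A^{(j)}$, and $BE_0\le1$ unless $B=E$. A moving irreducible curve of class $2B+\sum k_jA^{(j)}$ is non-negative on all these curves, so $k_j\le1$ and $\sum k_j\ge2$. Thus $B=E$, and the class is that of the singular fiber $A^{(1)}+2B+A^{(2)}$ of a ruling of $\tU$. Exactly one fiber passes through the moving point. It is embedded and misses the $A^{(j)}$, so its weight is constant by (\ref{sign}).

{\it Suppose that it contains a line.} Since the limit passes through $w_0$, it also has a component $v$ mapped neither to a line nor into $E_0$. By Lemma \ref{l-real}, $v$ is real with $h(v)=1$, and two conjugate components are mapped isomorphically onto lines. They are attached at their points on $E$. They cannot be attached to one contracted component, for then both would be one real line crossing $\partial G$. So they are attached to $v$ at two conjugate points. If $v$ were mapped onto $E$, the argument for (E) in Lemma \ref{l-one} would exclude $E_0$ from the image, leaving no place for $w_0$. So $v$ crosses $E$ transversally at these two points and misses $E_0$. Apply the construction of Section \ref{s-sides} at both nodes. The map $\Phi$ is finite, because lines are rigid and the marked component of any nearby map has $e_v=1$. The real reducible maps now have codimension $2$. So $\mu\cdot\operatorname{sign}\det d\Phi$ is constant, and the local count is a degree up to sign.

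Theorem \ref{t-main} is proved. Corollary \ref{c-one} follows from Example \ref{e-semi}(2) by expanding (\ref{weight}). \qed

\section{Proof of Theorems \ref{t-def} and \ref{t-cover}}\label{s-def}

Theorem \ref{t-def} follows from Theorem \ref{t-main} and Proposition \ref{p-def}.

\begin{proof}[Proof of Theorem \ref{t-cover}]
Move the centers of the blow-up along a generic real path. The surfaces on the path have at most one $(-2)$-curve $E'\ne E$, with $EE'\le1$ (see \cite[Proposition 2.10]{IKS}). This curve is real, and $\R E$ bounds, so $EE'=0$. By Example \ref{e-semi}(2) and Theorem \ref{t-def}, the invariant does not change.

So we may assume that the three conjugate pairs are given by $t=\pm\sqrt{-1}\,\tau$, in real coordinates $t$ on $C_2$ centered at three generic real points, and that $\Pi$ is generic. The limit pair $(X_0,E)$ is semipositive. It has three null curves of type (c) and, if $n=2$, the null curve $E_0$ of type (a). Contracting the first three gives the blow-up of the ideals $(t^2+\tau^2,f)$, where $f$ is an equation of $C_2$. Near each of its three nodes this family is $t^2+\tau^2=ff'$ or, after a linear change,
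$$xy=z^2-\tau^2,\qquad c(x,y,z)=(\bar y,\bar x,\bar z).$$
For real $\tau\ne0$ the real part has two sheets, on which $f$ has opposite signs. So exactly one sheet lies in $G$. The vanishing sphere $\{y=-\bar x,\ z\in\R\}$ meets this sheet transversally at one point, and $c$ preserves its orientation.

As in Proposition \ref{p-def}, the counted curves are deformations (\ref{disc}) of real regular curves $u$ on $X_0$. Suppose that $u(p)$ is a node. If $p$ is real, then $c$ exchanges the two indices at $p$, so $u$ has no real deformation. If $p$ is imaginary, changing the indices at $p$ and $\bar p$ is an involution on the real deformations. It adds to the curve a vanishing sphere and its conjugate, which is the same sphere with the opposite orientation. So it preserves the class and changes $u_{1/2}\circ G$ by one, and the weights cancel. (This is the cancellation used for \cite[Theorem 1.3]{IKS}.) Thus only the curves $u$ missing the nodes contribute.

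Let $Y_0$ be the blow-up of $Q$ at the three limit points and at $\pi^{-1}(\Pi)$. Its quotient by the deck involution is our nodal surface, and the covering is branched along $E$ and at the three nodes. Away from the nodes it is a global root chart. The pair $(Y_0,\emptyset)$ is semipositive. Its only null curve, present when $n=2$, is the $(-2)$-curve covering $E_0$.

Each curve $u$ missing the nodes has two real lifts to $Y_0$, and $\pi_*$ takes their weights to $\omega(u)$. Each lift passes through one of the $2^{r-2m}\cdot2^m$ real lifts of $\bw$. Conversely, a real rational curve through such a lift misses the isolated fixed points of the involution, since $\bw$ is generic, and so projects to a curve $u$. Hence
$$2\,\hRW_m(X,E,F^+,0,D)=2^{r-m}\sum_{\pi_*d=D}\hRW_m(Y_0,\emptyset,\R Y_0,0,d).$$
By Theorem \ref{t-def}, the summands equal $W_m(Y,d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-pos}]
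Here $Y_0$ is already a del Pezzo surface, of degree $5$ or $3$, with connected real part. By \cite[Theorem 2.2]{IKS2}, for every real nef and big $d$ one has $W_0(Y,d)>0$ and $\log W_0(Y,jd)=-dK_Y\,j\log j+O(j)$. If $r\ge2$ and $W_0(Y,d)\ne0$, then $d$ is the class of an irreducible curve with $d^2\ge r-1>0$, so it is nef and big. This gives the first assertion.

A real nef and big $D$ is orthogonal to the three contracted curves. It is non-negative on $E$ and on all $(-1)$-classes, so it stays nef on $X_0$. Then $d=\pi^*D$ is real, nef, and big, with $\pi_*d=2D$ and $-dK_Y=2h(D)$. Keep only the term $jd$ in Theorem \ref{t-cover}.
\end{proof}

\section{Concluding remarks}\label{s-rem}

\subsection{Examples}

We use the notation of Section \ref{s-rel}, and write $L$ for the class of a line and $E_i$ for the exceptional classes.

Let $n=0$ and $D=4L-E_1-\dots-E_6$, so that $r=4$. The classes $d$ come from curves on $Q$ of total degree $4$, passing simply through the three centers. If $F^+$ is the disc, then $Q$ is an ellipsoid and only the bidegree $(2,2)$ is real. If $F^+$ is the M\"obius band, then $Q$ is a hyperboloid, and the bidegrees $(1,3)$, $(2,2)$, $(3,1)$ contribute. Theorem \ref{t-cover} gives
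$$2^3\cdot6=48\qquad\text{and}\qquad2^3(1+8+1)=80,$$
the values found by recursion in \cite[Section 6.1]{IKS}.

Let $n=2$, let $F^+$ be the disc, and let $\Pi$ consist of two real points outside it, on a line that crosses the disc. Take $D=4L-2E_7-2E_8$, so that $r=3$. The only real class $d$ is that of the $(2,2)$-curves on the ellipsoid through two pairs of conjugate points. It has $W_0=2$, so $\hRW_0=8$. The class $D-2E_0=2L$ contains four real conics $C$ through $\bw$ bitangent to $C_2$, and (\ref{binom}) reads
$$RW_0=8-\sum_Ca(C).$$
If $\R E_0$ separates the points of $\bw$, then every $a(C)$ equals $2$, and $RW_0=0$. An automorphism of $(\PP^2,C_2)$ can move $\bw$ so that all four conics miss $\R E_0$, and then $RW_0=8$. So the correction cannot be omitted.

Finally, let $E$ be the equator of an ellipsoid $X$. Degenerate $X$ to a quadratic cone whose vertex joins the two hemispheres. This cone is doubly covered by $\PP^2$, and the proof of Theorem \ref{t-cover} gives
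$$RW_m(X,E,F^+,0,dE)=2^{3d-2-m}\,W_m(\PP^2,dL),\qquad2m<3d-1 .$$
For $m=0$ and $d\le4$ we get $2$, $16$, $1024$, and $2^{10}\cdot240=245760$. The first three values agree with the table in \cite[Section 6.1]{IKS}; the fourth entry there, $259584$, does not.

\subsection{Limits of the results}

For pairs other than uninodal DP-pairs, we have not treated the case $r=1$. Definition \ref{d-semi} does not cover all pairs with $-(2K_X+E)$ nef and big: it excludes, for instance, intersecting null curves and $(-4)$-curves in $E$. Unlike \cite[Theorem 1.7]{IKS}, Theorem \ref{t-def} does not allow a family to acquire a second $(-2)$-curve crossing $E$; this does not occur in generic real families if $\R E$ is non-empty and bounds. Theorem \ref{t-cover} is proved only for the surfaces of Section \ref{s-rel}, and we do not know its analogue for all pairs with disconnected real part.

\end{document}
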